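# Complete interpolating analytic sets in Bargmann–Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** No discrete subset of $\mathbb C^n$ is both sampling and interpolating for a Bargmann–Fock space. We show that for analytic sets of arbitrary dimension the obstruction is topological. An analytic set is sampling and interpolating, uniformly on large balls, for some Bargmann–Fock weight if and only if it has bounded local volume, is relatively dense, and is uniformly connected. No smoothness, flatness, separation or periodicity is assumed. We also prove a sharp Landau density theorem for analytic sets of every dimension.

## 1. Introduction

The main problem of interpolation theory in Bargmann–Fock spaces is to read off, from the geometry of an analytic set $Z\subset\mathbb C^n$, how restriction to $Z$ acts on the space. We first fix the terms. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\omega_o=dd^c|z|^2$.

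**Definition 1.1.** A function $\varphi\in\mathscr C^2(\mathbb C^n)$ is a *Bargmann–Fock weight* if $m\omega_o\le dd^c\varphi\le M\omega_o$ for some constants $0<m\le M$. For any weight we put $\mathscr B_n(\varphi)=\mathcal O(\mathbb C^n)\cap L^2(e^{-\varphi}dV)$, with norm $\|\cdot\|$. The *standard* weight is $|z|^2$.

Throughout, $Z$ is a non-empty closed analytic subset of $\mathbb C^n$ of pure dimension $k$, possibly singular, and $\sigma$ is its $2k$-dimensional volume measure. For $E\subset Z$ set
$$\|f\|_E^2=\int_E|f|^2e^{-\varphi}d\sigma,\qquad \mathfrak B_k(Z,\varphi)=\{f\in\mathcal O(Z)\ ;\ \|f\|_Z<\infty\}.$$
The set $Z$ is *sampling* if $\|F\|_Z\simeq\|F\|$ on $\mathscr B_n(\varphi)$. It is *interpolating* if restriction maps $\mathscr B_n(\varphi)$ onto $\mathfrak B_k(Z,\varphi)$. It is *complete interpolating* if it is both.

The subject began with the question of whether a lattice in $\mathbb C$ can be complete interpolating. Seip [Se] showed that no discrete subset of $\mathbb C$ is, and the same holds in $\mathbb C^n$ [GHOR]. We ask the question for all analytic sets.

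**Basic Question:** *Which analytic subsets of $\mathbb C^n$ are complete interpolating for some Bargmann–Fock space, and how large must they be?*

### 1.1. Results

**Definition 1.2.** We call $Z$ a *scaffold* if the following conditions hold.

- **(V)** $\sup_a\sigma(Z\cap B(a,1))<\infty$.
- **(D)** For some $\rho>0$, every open ball of radius $\rho$ meets $Z$.
- **(C)** For each $r$ there is an $R$ such that any $x,y\in Z$ with $|x-y|\le r$ lie in the same connected component of $Z\cap B(x,R)$.

Condition (C) has a local character, so it should be matched with a form of interpolation that applies to local data.

**Definition 1.3.** We say that $Z$ is *strongly interpolating* if there is a constant $C$ with the following property. For all $r,\eta>0$ there is an $R\ge r$ such that, whenever $a\in\mathbb C^n$ and $f\in\mathcal O(Z\cap B(a,R))$ has norm at most $1$, some $F\in\mathscr B_n(\varphi)$ satisfies
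$$\|F\|\le C\quad\text{and}\quad\|F-f\|_{Z\cap B(a,r)}\le\eta .$$

When restriction is bounded, strong interpolation implies interpolation, by Montel's Theorem. For sequences the two notions then agree, since local data can be extended by zero.

**Theorem 1.** *The following are equivalent.*

(a) *$Z$ is a scaffold.*

(b) *For every Bargmann–Fock weight $\varphi$, the set $Z$ is sampling and strongly interpolating for $t\varphi$ whenever $t>0$ is small enough.*

(c) *$Z$ is sampling and strongly interpolating for some Bargmann–Fock weight.*

On a scaffold one has a Hartogs phenomenon, which needs no positivity of the weight.

**Theorem 2.** *Let $Z$ be a scaffold. There are $\kappa,C>0$, depending only on $n$ and the constants in* (V), (D) *and* (C), *with the following properties.*

(i) *If $-\kappa\omega_o\le dd^c\varphi\le\kappa\omega_o$, then restriction is an isomorphism $\mathscr B_n(\varphi)\to\mathfrak B_k(Z,\varphi)$. It and its inverse have norm at most $C$.*

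(ii) *Each $f\in\mathfrak B_k(Z,\kappa|z|^2)$ has a unique extension $F\in\mathscr B_n(\kappa|z|^2)$, and*
$$|F(a)|^2\le C\int_Z|f|^2e^{-2\kappa|z-a|^2}d\sigma\qquad(a\in\mathbb C^n).$$
*In particular, every holomorphic function of polynomial growth on $Z$ is the restriction of a polynomial.*

The next result concerns ordinary interpolation. A set is *periodic* if it is invariant under a lattice of rank $2n$.

**Theorem 3.** *If $Z$ is complete interpolating for some Bargmann–Fock weight, then $Z$ satisfies* (V) *and* (D) *and is connected. A periodic analytic set is complete interpolating for some Bargmann–Fock weight if and only if it is connected.*

The case $k=0$ is the non-existence theorem of [Se, GHOR], which thus reflects the fact that a sequence is disconnected. The word "strongly" cannot be removed from Theorem 1; see Paragraph 5.4.

Finally, define the lower volume density
$$D^-(Z)=\liminf_{R\to\infty}\ \inf_{a\in\mathbb C^n}\ \pi^{n-k}\,\frac{\sigma(Z\cap B(a,R))}{\operatorname{Vol}B(a,R)} .$$

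**Theorem 4.** *Let $\varphi=|z|^2$ and $0\le k<n$.*

(i) *If $Z$ is sampling, then $D^-(Z)>1$.*

(ii) *If $Z$ is sampling and strongly interpolating, then $k\ge1$ and $D^-(Z)\ge n/k$.*

*The constant in* (i) *is best possible for all $k$ and $n$. The constant in* (ii) *is best possible whenever $k$ divides $n$.*

*Remark.* These results do not decide whether a given set is interpolating for a given weight. The constant $\kappa$ comes from a compactness argument, and we do not compute it. ⋄

### 1.2. Path to the statement

Pingali and Varolin [PV2] studied algebraic hypersurfaces that are not uniformly flat, and conjectured that smooth connected algebraic curves in $\mathbb C^2$ are interpolating. The erratum [MPV] shows that $\{xy^2=1\}$ is not. So connectedness does not govern interpolation from sparse sets.

Dense sets behave differently. Consider the grid $(\Lambda\times\mathbb C)\cup(\mathbb C\times\Gamma)$, where $\Gamma$ is a fine lattice. A slowly growing function on one of the vertical lines is determined by its values on the horizontal lines. It therefore cannot jump between neighboring vertical lines, even when points of $\Lambda$ are arbitrarily close. Here connectedness does the work usually assigned to separation. Theorem 1 says that no product structure is needed for this.

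### 1.3. Ideas behind the proofs

We do not use the Ohsawa–Takegoshi Theorem or any defining function for $Z$. After rescaling, a weight of small curvature sees a scaffold as a very fine mesh. Lelong's inequality, applied to the graph of a function, gives a Poincaré inequality on the mesh. A compactness argument of the kind used in homogenization [AL] then shows that a holomorphic function on the mesh is close to an ambient holomorphic function. We extend the data up to an error of half their norm, and iterate.

For the converse, a disconnection of $Z$ gives an operator on $\mathscr B_n(\varphi)$ that commutes with multiplication by the coordinates. Skoda's division theorem forces it to be a scalar. For Theorem 4 we use Beurling's weak limits, and then cut $Z$ down to a sequence with a random grid of hyperplanes.

## 2. Background on weights, analytic sets and sampling

### 2.1. Earlier work

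For $n=1$, sampling and interpolating sets are characterized by separation and density [Se, SW, BO, OS]. For hypersurfaces, sufficient density conditions were found in [OSV] under uniform flatness, and the interpolation theorem was extended to singular hypersurfaces in [PV1]. For sequences in $\mathbb C^n$, necessary density conditions were proved in [Li] and made strict in [GHOR]. The case $k=0$ of Theorem 4(i) is contained in those papers.

The closest precedents of Theorem 2 concern coverings of compact manifolds. Lárusson [La] proved that restriction to the preimage of a sufficiently ample smooth complete intersection is an isomorphism, for weights with bounded gradient. Brudnyi [Br] treated abelian coverings of projective manifolds and their Albanese maps. He obtained an isomorphism for Lipschitz weights of small curvature, and extension with an arbitrarily small loss for small Gaussian weights. Both proofs rely on the compact quotient and on vanishing theorems.

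Theorem 4(i) is an analytic counterpart of the Clifford–Severi inequality $\operatorname{vol}(L)\ge k!\,h^0_a(L)$ for $k$-folds of maximal Albanese dimension [Ba, BPS]. The proofs of that inequality also proceed by slicing.

### 2.2. Estimates for weights

Unless we say otherwise, constants depend only on $n$, the curvature bounds, and the constants attached to $Z$.

Suppose $-M\omega_o\le dd^c\varphi\le M\omega_o$. On each ball of radius $r$ one can write $\varphi=2\operatorname{Re}g+\psi$, with $g$ holomorphic and $|\psi|+|d\psi|\le C_r$ [BO, Li]. Multiplication by $e^{-g}$ therefore reduces estimates on balls of bounded radius to the unweighted case. We call this *removing the weight*. For example, holomorphic functions satisfy
$$\big(|F|^2e^{-\varphi}\big)(z)+\big|d(|F|^2e^{-\varphi})\big|(z)\le C\int_{B(z,1)}|F|^2e^{-\varphi}dV.\tag{2.1}$$

Now let $\varphi$ be a Bargmann–Fock weight. The standard lower bound for the Bergman kernel [Li], applied to $\varphi-\frac m2|z-a|^2$, and (2.1) give entire *peak functions* $P_a$ with
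$$\big(|P_a|^2e^{-\varphi}\big)(a)=1,\qquad |P_a|^2e^{-\varphi}\le Ce^{-m|z-a|^2/2},\qquad |P_a|^2e^{-\varphi}\ge\tfrac12\ \text{ on }B(a,r_o).\tag{2.2}$$
Here $r_o>0$ is independent of $a$.

**Lemma 2.1.** *Let $\mu$ be a measure whose mass on unit balls is uniformly bounded. Let $\Phi$ be locally Lipschitz, with*
$$N(\Phi)^2:=\int_{\mathbb C^n}\ \sup_{B(z,2)}\big(|\bar\partial\Phi|^2e^{-\varphi}\big)\,dV(z)<\infty .$$
*Then some entire function $H$ satisfies $\int|\Phi-H|^2e^{-\varphi}(dV+d\mu)\le CN(\Phi)^2$.*

*Proof.* Hörmander's Theorem gives an entire $H$ such that $u=\Phi-H$ has $\|u\|\le CN(\Phi)$. Remove the weight and apply the Bochner–Martinelli formula to a cut-off of $u$. This gives
$$\big(|u|^2e^{-\varphi}\big)(z)\le C\int_{B(z,1)}|u|^2e^{-\varphi}dV+C\sup_{B(z,1)}|\bar\partial u|^2e^{-\varphi}.$$
Now integrate with respect to $\mu$. ∎

### 2.3. Estimates on analytic sets

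We use the monotonicity theorem of Lelong and Skoda [Sk2]: *if $\Theta$ is a positive current of bidimension $(j,j)$ with $dd^c\Theta\ge0$, then $r^{-2j}\|\Theta\|(B(x,r))$ is non-decreasing in $r$.* Applied to $[Z]$ and to $|f|^p[Z]$, it gives, for $x\in Z$, $f$ holomorphic and $p=1,2$,
$$\sigma(Z\cap B(x,r))\ge\frac{\pi^kr^{2k}}{k!},\qquad |f(x)|^p\le C\int_{Z\cap B(x,1)}|f|^p\,d\sigma .\tag{2.3}$$

Let $k\ge1$, and let $|df|$ be the length of the complex gradient of $f$ along $Z_{\rm reg}$. Then $dd^c|f|^2\wedge\omega_o^{k-1}$ is a constant multiple of $|df|^2d\sigma$. Since $[Z]$ is closed, integration by parts gives
$$\int_{Z\cap B(a,s)}|df|^2d\sigma\le C_{s,s'}\int_{Z\cap B(a,s')}|f|^2d\sigma\qquad(s<s').\tag{2.4}$$
The constant does not depend on $Z$.

### 2.4. Sampling sets

**Lemma 2.2.** *Let $Z$ be sampling for a Bargmann–Fock weight. Then* (V) *and* (D) *hold. Moreover there are $\delta,C>0$ such that, for $w=e^{-\delta|z-a|}$ with any $a\in\mathbb C^n$,*
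$$\|wG\|\le C\|wG\|_Z\quad\text{for all entire $G$ with }\|wG\|<\infty.\tag{2.5}$$

*Proof.* The upper sampling inequality for $P_a$ bounds $\sigma(Z\cap B(a,r_o))$, which gives (V). If $Z$ misses $B(a,R)$, then $\|P_a\|_Z\le Ce^{-cR^2}$, while $\|P_a\|\ge c$. This gives (D).

For $\delta\le1$, (2.1) gives $N(wG)\le C\delta\|wG\|$. Take $H$ from Lemma 2.1, with $\Phi=wG$ and $\mu=\sigma$. Then $H\in\mathscr B_n(\varphi)$, and
$$\|wG\|\le C\|H\|_Z+C\delta\|wG\|\le C\|wG\|_Z+C'\delta\|wG\|.$$
Choose $\delta<1/(2C')$. ∎

**Example 2.3.** Let $\varphi=|z|^2$ and $\Gamma_s=\sqrt{\pi/s}\,(\mathbb Z+\sqrt{-1}\,\mathbb Z)$. For $s>1$ this lattice is sampling in $\mathbb C$ [SW]. By Fubini's Theorem, $\Gamma_s^{n-k}\times\mathbb C^k$ is sampling in $\mathbb C^n$. Its density is $s^{n-k}$.

Now let $n=qk$ with $q\ge2$, and put
$$Z_s=\bigcup_{i=1}^q\ \Gamma_s^{k(i-1)}\times\mathbb C^k\times\Gamma_s^{k(q-i)} .$$
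This set is sampling and has density $qs^{n-k}$.

It is also interpolating. Let $\mathcal H$ be the weighted $\ell^2$ space on $\Gamma_s^k$, and let $\mathcal M\subset\mathcal H$ be the closed subspace of restrictions of $\mathscr B_k(|z|^2)$. If $f\in\mathfrak B_k(Z_s,\varphi)$, then $f|_{\Gamma_s^n}$ lies in each of the $q$ spaces $\mathcal H\otimes\dots\otimes\mathcal M\otimes\dots\otimes\mathcal H$. Their intersection is $\mathcal M^{\otimes q}$. So $f$ agrees on $\Gamma_s^n$ with some $F\in\mathscr B_n(\varphi)$. Since $\Gamma_s^k$ is sampling, $f=F$ on each plane of $Z_s$. ⋄

## 3. The graph trick

The following Poincaré inequality holds with no assumption on the singularities of $Z$.

**Lemma 3.1.** *Let $k\ge1$ and $\sigma(Z\cap B(a,R+1))\le A$. Let $K$ be a connected subset of $Z\cap B(a,R)$. Then every $f\in\mathcal O(Z\cap B(a,R+1))$ satisfies*
$$\operatorname{diam}f(K)\le C_k(A+1)\Big(\int_{Z\cap B(a,R+1)}|df|^2d\sigma\Big)^{1/2}.$$

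*Proof.* By homogeneity it suffices to prove $\operatorname{diam}f(K)\le C_k(A+1)$ when the integral is at most $1$. The graph of $f$ is a closed analytic subset of $B(a,R+1)\times\mathbb C$ of pure dimension $k$. Its volume is $\int(1+|df|^2)\,d\sigma\le A+1$.

Suppose $\operatorname{diam}f(K)>2N$. Since $K$ is connected, there are $x_0,\dots,x_N\in K$ with $|f(x_i)-f(x_0)|=2i$. The unit balls about the points $(x_i,f(x_i))$ are disjoint and lie in $B(a,R+1)\times\mathbb C$. By (2.3), $(N+1)\pi^k/k!\le A+1$. ∎

### 3.1. Fine scaffolds

A scaffold is connected and infinite, so $k\ge1$. After a dilation we may take $\rho=1$ in (D). Fix $k$ and the constants in (V) and (C).

A *scaffold of mesh $\varepsilon$* is a translate of the dilate by $\varepsilon$ of such a scaffold. We give it the measure $\sigma_\varepsilon=\varepsilon^{2n-2k}\sigma$. By (V), (D) and (2.3), for a scaffold $Z$ of mesh $\varepsilon$,
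$$c\,r^{2n}\le\sigma_\varepsilon(Z\cap B(z,r))\le C\,r^{2n}\qquad(z\in\mathbb C^n,\ r\ge2\varepsilon).\tag{3.1}$$
Write $B_s=B(0,s)$.

**Proposition 3.2.** *There is a constant $C$ such that for each $\eta>0$ the following holds when $\varepsilon$ is small enough. Let $Z$ be a scaffold of mesh $\varepsilon$, and let $f\in\mathcal O(Z\cap B_4)$ satisfy $\int_{Z\cap B_4}|f|^2d\sigma_\varepsilon\le1$. Then some $F\in\mathcal O(B_2)$ satisfies*
$$\int_{B_2}|F|^2dV\le C\quad\text{and}\quad\int_{Z\cap B_2}|f-F|^2d\sigma_\varepsilon\le\eta^2 .$$

*Proof.* **Step 1: A smooth extension.** Put $r_1=2\sqrt n$ and $r_2=2r_1+1$. For $q$ in the lattice $\varepsilon\mathbb Z^{2n}$, let $D_q=B(q,r_1\varepsilon)$, and choose $x_q\in Z\cap B(q,\varepsilon)$. Take a partition of unity $(\theta_q)$ subordinate to $(D_q)$, with $|\nabla\theta_q|\le C/\varepsilon$.

By (C) there is a fixed $r_3$ such that $Z\cap B(q,r_2\varepsilon)$ lies in a connected subset of $Z\cap B(q,(r_3-1)\varepsilon)$. After rescaling, Lemma 3.1 gives
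$$\Big(\operatorname*{osc}_{Z\cap B(q,r_2\varepsilon)}f\Big)^2\le C\varepsilon^{2-2n}E_q,\qquad E_q:=\int_{Z\cap B(q,r_3\varepsilon)}|df|^2d\sigma_\varepsilon .\tag{3.2}$$
We use only those $q$ for which $D_q$ meets $B_3$. For small $\varepsilon$, (2.4) and bounded overlap give $\sum E_q\le C$.

Define $u=\sum\theta_q\,f(x_q)$ on $B_3$. Since $\sum\nabla\theta_q=0$, (3.2) gives
$$|u(z)-f(x)|^2+\varepsilon^2|\nabla u(z)|^2\le C\varepsilon^{2-2n}E_q\qquad(z\in D_q\cap B_3,\ x\in Z\cap D_q).\tag{3.3}$$
Both $\operatorname{Vol}D_q$ and $\sigma_\varepsilon(Z\cap D_q)$ are comparable to $\varepsilon^{2n}$. Averaging (3.3) over $x$, integrating over $z$ and summing over $q$, we obtain
$$\int_{B_3}\big(|u|^2+|\nabla u|^2\big)dV\le C.$$
This is the constant $C$ in the statement.

**Step 2: Passage to a limit.** Suppose the proposition fails for some $\eta$, along a sequence $(Z_\nu,f_\nu)$ with mesh $\varepsilon_\nu\to0$. By Rellich's Theorem we may assume that the extensions $u_\nu$ converge in $L^2(B_3)$ to some $u\in H^1(B_3)$.

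Let $s<s'\le3$, and let $v$ be continuous on $\overline{B_{s'}}$. The oscillation of $v$ on the balls $D_q$ tends to zero uniformly. So averaging (3.3) as before gives
$$\limsup_\nu\int_{Z_\nu\cap B_s}|f_\nu-v|^2d\sigma_{\varepsilon_\nu}\le C\int_{B_{s'}}|u-v|^2dV.\tag{3.4}$$
It suffices to show that $u$ is holomorphic. Indeed, (3.4) with $v=u$, $s=2$ and $s'=5/2$ then shows that $F=u$ works for large $\nu$, which is a contradiction.

We may assume that the currents $T_\nu=\varepsilon_\nu^{2n-2k}[Z_\nu]$ converge weakly to a closed positive current $T$. By (3.1), $T$ has bounded measurable coefficients. Approximating $u$ by continuous functions in (3.4), we find that $f_\nu T_\nu\to uT$ in $B_3$.

Each $f_\nu T_\nu$ is $\bar\partial$-closed, by Stokes' Theorem, and hence so is $uT$. Since $u\in H^1$ and $T$ is closed and bounded, the product rule holds, by smooth approximation of $u$. Therefore
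$$\bar\partial u\wedge T=0\quad\text{almost everywhere in }B_3.\tag{3.5}$$

**Step 3: The limit current sees every direction.** Let $\xi=d\lambda$, where $\lambda$ is a complex linear function. By (D), the oscillation of $\lambda$ on $Z_\nu\cap B(q,r_2\varepsilon_\nu)$ is at least $\varepsilon_\nu|\xi|$. So (3.2), applied to $\lambda$, gives
$$\int_{Z_\nu\cap B(q,r_3\varepsilon_\nu)}|d\lambda|^2d\sigma_{\varepsilon_\nu}\ge c\,\varepsilon_\nu^{2n}|\xi|^2\quad\text{for all }q.$$
In the limit,
$$\sqrt{-1}\,\xi\wedge\bar\xi\wedge\omega_o^{k-1}\wedge T\ge c\,|\xi|^2dV .$$
Using a countable dense set of $\xi$, we see that at almost every point this holds for all $\xi$. At such a point take $\bar\xi=\bar\partial u$. By (3.5), $\bar\partial u=0$ almost everywhere, so $u$ is holomorphic. ∎

**Lemma 3.3.** *Let $Z$ be a scaffold of mesh $\varepsilon\le1/10$, let $\varphi$ be a Bargmann–Fock weight, and let $G\in\mathcal O(B(z,1))$. Then*
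$$\big(|G|^2e^{-\varphi}\big)(z)\le C\int_{Z\cap B(z,1)}|G|^2e^{-\varphi}d\sigma_\varepsilon+C\varepsilon^2\int_{B(z,1)}|G|^2e^{-\varphi}dV.$$

*Proof.* Remove the weight. For $\zeta\in B(z,\frac12)$ and $x\in Z\cap B(\zeta,2\varepsilon)$, the Cauchy estimates give
$$|G(\zeta)|^2\le2|G(x)|^2+C\varepsilon^2\int_{B(z,1)}|G|^2dV.$$
Average over $x$ using (3.1), integrate over $\zeta$, and apply the sub-mean value property. ∎

## 4. Proof of Theorem 2

### 4.1. Extension up to half the norm

In this paragraph, norms on a scaffold of mesh $\varepsilon$ are computed with $\sigma_\varepsilon$.

**Proposition 4.1.** *Given $0<m\le M$, there are $\varepsilon_o,\ell,C>0$ with the following property. Let $Z$ be a scaffold of mesh $\varepsilon\le\varepsilon_o$, and let $m\omega_o\le dd^c\varphi\le M\omega_o$. Then $Z$ is sampling, with constant $C$. Moreover, if $R>\ell$ and $f\in\mathcal O(Z\cap B(a,R))$ has norm at most $1$, then some $F\in\mathscr B_n(\varphi)$ satisfies*
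$$\|F\|\le C\quad\text{and}\quad\|f-F\|_{Z\cap B(a,R-\ell)}\le\tfrac12 .$$

*Proof.* The upper sampling inequality follows from (2.1) and (3.1). Integrating Lemma 3.3 over $z$ gives $\|G\|^2\le C\|G\|_Z^2+C\varepsilon^2\|G\|^2$. This is the lower sampling inequality when $\varepsilon$ is small.

Let $\ell\ge12$ and $\eta>0$; we choose them at the end. Take a Lipschitz function $0\le\chi\le1$ that equals $1$ on $B(a,R-\ell)$, vanishes outside $B(a,R-6)$, and has $|\nabla\chi|\le2/\ell$. Cover $\mathbb C^n$ by unit balls $U_i=B(a_i,1)$ centered on a fixed lattice. Take a subordinate partition of unity $(\chi_i)$ with uniformly bounded gradients.

Consider only the indices $i$ for which $U_i$ meets the support of $\chi$. Put $N_i=\|f\|_{Z\cap B(a_i,4)}$, so that $\sum N_i^2\le C$. Remove the weight and apply Proposition 3.2. If $\varepsilon$ is small in terms of $\eta$, we get $F_i\in\mathcal O(B(a_i,2))$ with
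$$\int_{B(a_i,2)}|F_i|^2e^{-\varphi}dV\le CN_i^2,\qquad\|f-F_i\|_{Z\cap B(a_i,2)}\le C\eta N_i .$$
By (2.1), $|F_i|^2e^{-\varphi}\le CN_i^2$ on $U_i$. By Lemma 3.3,
$$|F_i-F_j|^2e^{-\varphi}\le C(\eta^2+\varepsilon^2)(N_i^2+N_j^2)\quad\text{on }U_i\cap U_j .$$

Set $\Phi=\chi\sum\chi_iF_i$, so that $\|\Phi\|\le C$. On $U_j$,
$$\bar\partial\Phi=\bar\partial\chi\cdot\sum_i\chi_iF_i+\chi\sum_i(F_i-F_j)\,\bar\partial\chi_i .$$
Hence $N(\Phi)\le C(\ell^{-1}+\eta+\varepsilon)$. Lemma 2.1, with $\mu=\sigma_\varepsilon$, gives an entire $F$ with
$$\|\Phi-F\|+\|\Phi-F\|_Z\le C(\ell^{-1}+\eta+\varepsilon).$$
On $Z\cap B(a,R-\ell)$ we have $f-\Phi=\sum\chi_i(f-F_i)$, which has norm at most $C\eta$. None of these constants depends on $\ell$, $\eta$ or $\varepsilon$. Choose $\ell$ large, then $\eta$ small, and then $\varepsilon_o$ small. ∎

### 4.2. Iteration

**Corollary 4.2.** *Let $Z$ be a scaffold and $0<m\le M$. There is a $t_o>0$ such that $Z$ is sampling and strongly interpolating for every weight satisfying*
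$$tm\,\omega_o\le dd^c\varphi\le tM\,\omega_o\quad\text{for some }t\in(0,t_o].$$
*The number $t_o$ and the sampling constants depend only on $n$, $m$, $M$ and the constants of $Z$.*

*Proof.* Assume $\rho=1$ and dilate by $\varepsilon=\sqrt t$. This turns $Z$ into a scaffold of mesh $\varepsilon$, and $\varphi$ into a weight with curvature bounds $m$ and $M$. The measures $\sigma_\varepsilon$ and $dV$ both correspond to $\varepsilon^{2n}$ times the original measures.

Apply Proposition 4.1 to $f$, then to the error $f-F$ on the smaller ball, and so on. After $j$ steps, the sum of the functions obtained has norm at most $2C$. It differs from $f$ by at most $2^{-j}$ on $Z\cap B(a,R-j\ell)$. This is strong interpolation. ∎

### 4.3. Removing the lower curvature bound

Let $\kappa$ be the number $t_o$ of Corollary 4.2 for $m=1$ and $M=5$. Suppose $-\kappa\omega_o\le dd^c\varphi\le\kappa\omega_o$. Then $Z$ is complete interpolating, with uniform constants, for all of the weights
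$$\varphi_a=\varphi+2\kappa|z-a|^2\quad(a\in\mathbb C^n)\qquad\text{and}\qquad\tilde\varphi=\varphi+4\kappa|z|^2 .$$

A function $f\in\mathfrak B_k(Z,\varphi)$ belongs to each $\mathfrak B_k(Z,\varphi_a)$, so it has an extension $F_a\in\mathscr B_n(\varphi_a)$. All the $F_a$ lie in $\mathscr B_n(\tilde\varphi)$, where extensions are unique. So they are one and the same function $F$, and
$$\int_{\mathbb C^n}|F|^2e^{-\varphi-2\kappa|z-a|^2}dV\simeq\int_Z|F|^2e^{-\varphi-2\kappa|z-a|^2}d\sigma\qquad(a\in\mathbb C^n).\tag{4.1}$$
The same estimate holds for every $F\in\mathscr B_n(\varphi)$, since $\mathscr B_n(\varphi)\subset\mathscr B_n(\varphi_a)$. Integrating (4.1) over $a$ proves (i).

In (ii), the extension is given by (i) with $\varphi=\kappa|z|^2$. It belongs to $\mathscr B_n(2\kappa|z-a|^2)$ for every $a$. The sampling inequality for this weight and (2.1) give the pointwise bound. If $f$ has polynomial growth, then by (V) so does $F$, which is therefore a polynomial. ∎

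## 5. Proof of Theorems 1 and 3

Corollary 4.2 gives (a)⇒(b) in Theorem 1, and (b)⇒(c) is trivial. The remaining assertions rest on a Liouville theorem.

### 5.1. Division

**Lemma 5.1.** *Let $\varphi$ be a Bargmann–Fock weight, and let $F\in\mathscr B_n(\varphi)$ vanish at $p$. Then $F=\sum_j(z_j-p_j)F^j$, with $F^j$ entire and $\|F^j\|\le C\|F\|$.*

*Proof.* Let $\psi$ be plurisubharmonic, let $\alpha>1$, and put $b=\alpha(n-1)$. Skoda's Theorem [Sk1] gives a decomposition of this form with
$$\int\sum_j|F^j|^2|z-p|^{-2b}e^{-\psi}dV\le\frac{\alpha}{\alpha-1}\int|F|^2|z-p|^{-2b-2}e^{-\psi}dV,$$
provided the right side is finite.

Take $\alpha=1+\frac1{2n}$, so that $b<n$. Take $\psi=\varphi-b\log(L+|z-p|^2)$ with $L=n/m$; this is plurisubharmonic. Near $p$ we have $|F|^2e^{-\varphi}\le C|z-p|^2\|F\|^2$. So the right side is at most $C\|F\|^2$, while the left side is at least $\sum\|F^j\|^2$. ∎

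### 5.2. A Liouville theorem

Let $Z$ be sampling for a Bargmann–Fock weight $\varphi$. Suppose we are given points $x_\nu,y_\nu\in Z$ with $\sup|x_\nu-y_\nu|<\infty$, radii $R_\nu\to\infty$, and functions $e_\nu\in\mathcal O(Z\cap B(x_\nu,R_\nu))$ with $|e_\nu|\le1$.

A *companion* of a bounded sequence $(F_\nu)$ in $\mathscr B_n(\varphi)$ is a bounded sequence $(H_\nu)$ in $\mathscr B_n(\varphi)$ such that
$$\|H_\nu-e_\nu F_\nu\|_{Z\cap B(x_\nu,r)}\to0\quad\text{for each }r.$$

**Proposition 5.2.** *Suppose there is a constant $C_o$ such that every bounded sequence $(F_\nu)$ has a companion with $\|H_\nu\|\le C_o\|F_\nu\|$. Then $e_\nu(x_\nu)-e_\nu(y_\nu)\to0$.*

*Proof.* Translate so that $x_\nu=0$. The set and the weight become $Z_\nu$ and $\varphi_\nu$, and all constants are independent of $\nu$. Write $|F|_\nu=|F|e^{-\varphi_\nu/2}$.

**Step 1: Companions preserve zeros.** Fix $p$. Suppose $F_\nu(p)=0$ for all $\nu$, and let $(H_\nu)$ be a companion of $(F_\nu)$. We claim that $|H_\nu(p)|_\nu\to0$.

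Divide $F_\nu$ as in Lemma 5.1, let $(H^j_\nu)$ be companions of $(F_\nu^j)$, and put
$$G_\nu=H_\nu-\sum_j(z_j-p_j)H^j_\nu .$$
Then $\|G_\nu\|_{Z_\nu\cap B(0,r)}\to0$ for each $r$. Also $G_\nu/(1+|z|)$ has bounded norm, both on $\mathbb C^n$ and on $Z_\nu$. Hence $\|wG_\nu\|_{Z_\nu}\to0$ for $w=e^{-\delta|z|}$. By (2.5) and (2.1), $|G_\nu(p)|_\nu\to0$. Since $G_\nu(p)=H_\nu(p)$, the claim follows.

**Step 2: Companions are given by a multiplier.** Let $P_{\nu,p}$ be the peak function (2.2) for $\varphi_\nu$ at $p$. Let $(H_{\nu,p})$ be a companion of $(P_{\nu,p})$ obeying the bound in the hypothesis. Put
$$h_\nu(p)=H_{\nu,p}(p)/P_{\nu,p}(p).$$
By (2.1), $|h_\nu(p)|\le C$ for all $\nu$ and $p$.

Let $(F_\nu)$ be any bounded sequence, with companion $(H_\nu)$. Apply Step 1 to $F_\nu-\big(F_\nu(p)/P_{\nu,p}(p)\big)P_{\nu,p}$. We obtain
$$|H_\nu(p)-h_\nu(p)F_\nu(p)|_\nu\to0\quad\text{for each }p.\tag{5.1}$$

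**Step 3: The multiplier is constant.** Fix a free ultrafilter $\mathcal U$ on the indices, and put $h(p)=\lim_{\mathcal U}h_\nu(p)$. For each $a$, the quotients $H_{\nu,a}/P_{\nu,a}$ are holomorphic and uniformly bounded on $B(a,r_o)$. By (5.1) they converge to $h$ along $\mathcal U$, pointwise and hence locally uniformly. So $h$ is entire and bounded, and therefore constant.

Let $y=\lim_{\mathcal U}y_\nu$. Remove the weight and apply (2.3) on $Z_\nu$. This gives
$$|H_{\nu,y}(y_\nu)-e_\nu(y_\nu)P_{\nu,y}(y_\nu)|_\nu\to0 .$$
Hence $\lim_{\mathcal U}e_\nu(y_\nu)=h(y)$. In the same way $\lim_{\mathcal U}e_\nu(0)=h(0)=h(y)$. Since $\mathcal U$ was arbitrary, the proposition follows. ∎

### 5.3. End of the proofs

Assume (c) of Theorem 1. Lemma 2.2 gives (V) and (D). If (C) fails, there are points $x_\nu,y_\nu\in Z$, at bounded distance from each other, that lie in different components of $Z\cap B(x_\nu,\nu)$. Let $e_\nu$ be the indicator function of the component of $x_\nu$. It is holomorphic on $Z\cap B(x_\nu,\nu)$.

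Apply Definition 1.3 to $e_\nu F_\nu$, letting $r\to\infty$ and $\eta\to0$ slowly enough. This provides the companions required in Proposition 5.2. But $e_\nu(x_\nu)-e_\nu(y_\nu)=1$, a contradiction. Theorem 1 is proved. ∎

Now let $Z$ be complete interpolating. Again (V) and (D) hold. Suppose $x$ and $y$ lie in different components of $Z$, and let $e$ be the indicator function of the component of $x$. Take $x_\nu=x$, $y_\nu=y$ and $e_\nu=e$. The extension of $eF_\nu$ is a companion of $F_\nu$, so Proposition 5.2 gives a contradiction. Hence $Z$ is connected.

Finally, let $Z$ be periodic and connected. Conditions (V) and (D) are clear. The components of $Z\cap B(0,R)$ through a fixed point of $Z$ are open and increase to $Z$. So each compact subset of $Z$ lies in one of them, and periodicity gives (C). By Theorem 2, $Z$ is complete interpolating for all Bargmann–Fock weights of small curvature. Theorem 3 is proved. ∎

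### 5.4. Postscript: why strong interpolation is needed

Let $n=3$, $\varphi=|z|^2$ and $\Gamma=\Gamma_3$. Let $\Gamma'$ be a translate of $\Gamma$ disjoint from it. Let $W$ be the set of points with at least two coordinates in $\Gamma$, and define $W'$ in the same way from $\Gamma'$. These curves are disjoint, and each is complete interpolating by Example 2.3. Put
$$Z=W\cup W'\cup\{(a,b,z)\ ;\ a\in\Gamma,\ \operatorname{Re}a>0,\ b\in\Gamma',\ z\in\mathbb C\}.$$
Then $Z$ is sampling. It violates (C), because it equals $W\cup W'$ in the half-space $\{\operatorname{Re}z_1<0\}$.

Nevertheless $Z$ is interpolating. Given $f\in\mathfrak B_1(Z,\varphi)$, let $F$ and $F'$ extend $f|_W$ and $f|_{W'}$. Each added line meets $W$ in a copy of $\Gamma$ and meets $W'$ in a copy of $\Gamma'$. So $F=f=F'$ on each added line. By Jensen's formula, the half lattice $\Gamma\cap\{\operatorname{Re}a>0\}$ is a uniqueness set for $\mathscr B_1(|z|^2)$, and so is $\Gamma'$. Hence $F=F'$, and $F$ extends $f$.

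## 6. Proof of Theorem 4

For the weights $t|z|^2$, translations act unitarily through the Weyl operators
$$F(z)\mapsto F(z+a)\,e^{-t(z\cdot\bar a+|a|^2/2)}.$$
So all translates of $Z$ have the same sampling and interpolation constants.

### 6.1. Weak limits

Let $Z$ be sampling for $|z|^2$, and let $\mathscr X$ be the weak closure of the set of translates of the current $[Z]$. By (V) and Bishop's compactness theorem [Ch], $\mathscr X$ is compact. Each $T\in\mathscr X$ is integration, with positive integer multiplicities, over an analytic set $|T|$ of pure dimension $k$. Its mass measure $\sigma_T$ satisfies (V) and dominates the volume measure of $|T|$.

**Lemma 6.1.**

(a) *There is a $t>1$ such that $|T|$ is a uniqueness set for $\mathscr B_n(t|z|^2)$ for every $T\in\mathscr X$.*

(b) *If $Z$ is strongly interpolating and $T\in\mathscr X$, then each $g\in\mathcal O(|T|)\cap L^2(e^{-|z|^2}d\sigma_T)$ extends to an element of $\mathscr B_n(|z|^2)$.*

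*Proof.* (a) Otherwise there are $t_\nu\downarrow1$ and non-zero $F_\nu\in\mathscr B_n(t_\nu|z|^2)$ vanishing on $|T_\nu|$, with $T_\nu\in\mathscr X$. After normalizing and translating, $|F_\nu|^2\le e^{t_\nu|z|^2}$ and $|F_\nu(0)|\ge\frac12$. A subsequence converges to a pair $(F,T)$ with $F\not\equiv0$, $|F|^2\le e^{|z|^2}$ and $F=0$ on $|T|$.

Inequality (2.5), with $w=e^{-\delta|z|}$ and $G=F$, holds for every translate of $Z$. By (V) and the decay of $w$, it passes to the limit $\sigma_T$. So $F\equiv0$, a contradiction.

(b) Assume $g$ has norm less than $1$. By Cartan's Theorem B, $g$ is the restriction of some entire function $G$. Let $Z_\nu$ be translates of $Z$ converging to $T$. Given $r$ and $\eta$, take $R$ from Definition 1.3. For large $\nu$ we have $\|G\|_{Z_\nu\cap B(0,R)}\le1$. So there are $H_\nu$ with $\|H_\nu\|\le C$ and $\|H_\nu-G\|_{Z_\nu\cap B(0,r)}\le\eta$.

A locally uniform limit $H$ satisfies $\|H\|\le C$ and $\int_{B(0,r)}|H-g|^2e^{-|z|^2}d\sigma_T\le\eta^2$. Let $r\to\infty$ and $\eta\to0$, and apply Montel's Theorem once more. ∎

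### 6.2. Slicing by a random grid

Fix $s>t>0$ and put $\Gamma=\Gamma_s$. Let $\theta$ be uniformly distributed on $(\mathbb C/\Gamma)^n$. For an analytic set $W$ of pure dimension $k$, put
$$\Lambda_\theta(W)=\{z\in W\ ;\ z_i\in\theta_i+\Gamma\text{ for at least $k$ indices }i\}.$$

**Lemma 6.2.** *Suppose $\int_We^{-c|z|^2}d\sigma<\infty$ for all $c>0$.*

(a) *For each Borel set $B$, the mean of $\#(\Lambda_\theta(W)\cap B)$ is at most $(s/\pi)^k\sigma(W\cap B)$.*

(b) *For almost every $\theta$, each $F\in\mathscr B_n(t|z|^2)$ that vanishes on $\Lambda_\theta(W)$ vanishes on $W$.*

*Proof.* Let $p:X\to W$ be a resolution of singularities. It is proper, and it is an isomorphism onto $W_{\rm reg}$ outside a nowhere dense analytic set $E\subset X$. We pull functions and volume forms back to $X$. For $I\subset\{1,\dots,n\}$ put
$$X_I=\{z_i\in\theta_i+\Gamma\text{ for all }i\in I\}\subset X .$$

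Apply Sard's Theorem to the maps $z_I=(z_i)_{i\in I}$, on $X$ and on the strata of a stratification of $E$. For almost every $\theta$ we find that:

- the hypersurfaces $X_{\{i\}}$ are smooth and cross normally;
- each $X_I$ is empty or a manifold of dimension $k-|I|$;
- $E\cap X_I$ is nowhere dense in $X_I$.

By the coarea formula, for Borel functions $\chi\ge0$,
$$\mathbb E_\theta\int_{X_I}\chi\,d\sigma=(s/\pi)^{|I|}\int_W\chi\,|dz_I|^2d\sigma ,\tag{6.1}$$
where $dz_I=\bigwedge_{i\in I}dz_i$ and $\sigma$ denotes volume in the appropriate dimension. We have $|dz_I|\le1$, and $\sum_{|I|=k}|dz_I|^2=1$ on $W_{\rm reg}$. Since $\Lambda_\theta(W)=\bigcup_{|I|=k}p(X_I)$, part (a) follows.

The function $\operatorname{dist}(\cdot,\Gamma)^{-1}$ is integrable on $\mathbb C/\Gamma$, and $X_I$ depends only on $(\theta_i)_{i\in I}$. Average first over the other components of $\theta$, and then use (6.1). We find that almost surely, for all $I$,
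$$\int_{X_I}e^{-(s-t)|z|^2/2}\prod_{l\notin I}\operatorname{dist}(z_l,\theta_l+\Gamma)^{-1}\,d\sigma<\infty.\tag{6.2}$$

Fix such a $\theta$. Weyl translates of the Weierstrass sigma function give entire functions $S_l$ of one variable, with simple zeros on $\theta_l+\Gamma$, such that
$$|S_l(\zeta)|\simeq e^{s|\zeta|^2/2}\operatorname{dist}(\zeta,\theta_l+\Gamma).$$

We prove that $F=0$ on $X_I$ by downward induction on $|I|$. For $|I|=k$ this is the hypothesis. Let $|I|<k$, and suppose $F$ vanishes on $X_{I\cup\{l\}}$ for all $l\notin I$. Because the crossings are normal,
$$g=F\Big/\prod_{l\notin I}S_l(z_l)$$
is holomorphic on $X_I$.

Let $Y$ be a component of $X_I$. The coordinates $z_i$ with $i\in I$ are constant on $Y$, and $|F|\le Ce^{t|z|^2/2}$. So (6.2) gives $\int_Y|g|\,d\sigma<\infty$. The current $\Theta=p_*(|g|[Y])$ is positive, has bidimension $(j,j)$ with $j=k-|I|\ge1$, and satisfies $dd^c\Theta\ge0$. It has finite total mass, so the monotonicity theorem of Paragraph 2.3 forces $\Theta=0$. Since $p$ is an immersion on a dense open subset of $Y$, we get $g=0$ on $Y$.

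This completes the induction, and the case $I=\emptyset$ is (b). ∎

### 6.3. Stationary uniqueness sets

Random closed sets carry their usual Borel structure. The supports, intersections, volumes and functions $K_E$ used below are measurable for it. The *intensity* of a stationary random analytic set is its mean volume in a unit cube. The last step of the next proof is a dimension count in the manner of Ramanathan and Steger [RS].

**Proposition 6.3.** *Let $W$ be a stationary random analytic subset of $\mathbb C^n$, of pure dimension $k$ and finite intensity $\beta$. If $W$ is almost surely a uniqueness set for $\mathscr B_n(t|z|^2)$, then $\beta\ge(t/\pi)^{n-k}$.*

*Proof.* Let $s>t$, take $\theta$ independent of $W$, and put $\Lambda=\Lambda_\theta(W)$. Since $\beta<\infty$, the hypothesis of Lemma 6.2 holds almost surely. So $\Lambda$ is a stationary point process of intensity at most $(s/\pi)^k\beta$, and it is almost surely a uniqueness set.

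For $E\subset\mathbb C^n$, let $\Pi_E$ be the orthogonal projection onto the closed span of the reproducing kernels at the points of $E$. Put $K_E(z)=\|\Pi_E\mathsf k_z\|^2$, where $\mathsf k_z$ is the normalized kernel at $z$. Then $K_E$ increases with $E$, and $K_{E+a}(z+a)=K_E(z)$. For finite $E$,
$$\int K_E\,dV=(\pi/t)^n\operatorname{rank}\Pi_E\le(\pi/t)^n\,\#E .$$
Consequently
$$\int_{B(0,R)}K_{\Lambda\cap B(z,r)}(z)\,dV(z)\le(\pi/t)^n\,\#\big(\Lambda\cap B(0,R+r)\big).$$
Take expectations, use stationarity, and let $R\to\infty$. We get
$$\mathbb E\,K_{\Lambda\cap B(0,r)}(0)\le(\pi/t)^n(s/\pi)^k\beta .$$
As $r\to\infty$ the left side increases to $\mathbb E\,K_\Lambda(0)$. This equals $1$, because $\Lambda$ is a uniqueness set. Let $s\downarrow t$. ∎

### 6.4. End of the proof of Theorem 4

Choose balls, with radii tending to infinity, along which the limit defining $D^-(Z)$ is attained. Consider the law of $[Z-a]$, with $a$ uniformly distributed in one of these balls. A weak limit of these laws is a translation-invariant probability measure on $\mathscr X$. By (V), the mean of $\sigma_T$ under this measure is $\pi^{k-n}D^-(Z)\,dV$. So $W=|T|$ is a stationary random analytic set of intensity
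$$\beta\le\pi^{k-n}D^-(Z).$$

**Proof of (i).** By Lemma 6.1(a) and Proposition 6.3, $\beta\ge(t/\pi)^{n-k}$ for some $t>1$. Hence $D^-(Z)\ge t^{n-k}>1$.

**Proof of (ii).** Theorem 3 gives $k\ge1$. Fix $t<1$ and $T\in\mathscr X$, and put $W=|T|$. We claim that for almost every $c\in\mathbb C$ the slice $W_c=W\cap\{z_1=c\}$ is a uniqueness set for $\mathscr B_{n-1}(t|z'|^2)$, where $z'=(z_2,\dots,z_n)$.

The fibers of a holomorphic function on a reduced complex space are reduced, with at most countably many exceptions [Ma]. So for almost every $c$, the fiber $W_c$ is reduced and contains no irreducible component of $W$. By Fubini's Theorem, almost every $c$ also satisfies
$$\int_W|z_1-c|^{-1}e^{-\epsilon|z|^2}d\sigma<\infty\quad\text{for all }\epsilon>0.$$

Fix such a $c$, and let $F\in\mathscr B_{n-1}(t|z'|^2)$ vanish on $W_c$. Then $g=F(z')/(z_1-c)$ belongs to $\mathcal O(W)$. For $t<t'<1$ we have $\int_W|g|e^{-t'|z|^2/2}d\sigma<\infty$. By (2.3), $|g(z)|\le Ce^{t'(|z|+1)^2/2}$ on $W$, so $g\in L^2(e^{-|z|^2}d\sigma_T)$.

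By Lemma 6.1(b), $g$ has an extension $H\in\mathscr B_n(|z|^2)$. The entire function $F-(z_1-c)H$ vanishes on $W$, and it lies in $\mathscr B_n(\tau|z|^2)$ for all $\tau>1$. By Lemma 6.1(a) it is zero. Setting $z_1=c$ gives $F=0$, which proves the claim.

Now let $T$ be random, and let $c$ be independent of $T$ and uniform in a unit square. Then $W_c$ is a stationary random analytic subset of $\mathbb C^{n-1}$ of pure dimension $k-1$. By the coarea formula its intensity is $\beta_1$, where
$$\beta_j:=\mathbb E\int_{W\cap Q}|dz_j|^2d\sigma$$
and $Q$ is a unit cube. Proposition 6.3 gives $\beta_1\ge(t/\pi)^{n-k}$. The same argument applies to every coordinate.

Since $\sum_j|dz_j|^2=k$ on $W_{\rm reg}$, we obtain $k\beta\ge n(t/\pi)^{n-k}$. Letting $t\uparrow1$ gives $D^-(Z)\ge n/k$.

**Sharpness.** Let $s\downarrow1$ in Example 2.3. This shows that the constant in (i) is best possible. It shows the same for (ii), once we check that $Z_s$ is strongly interpolating.

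Let $C$ be the norm of the extension operator for $Z_s$. Suppose Definition 1.3 fails, with this $C$, for some $r$ and $\eta$. Then there are functions $f_\nu\in\mathcal O(Z_s\cap B(a_\nu,\nu))$, of norm at most $1$, that admit no approximation as required there. By periodicity we may assume that the $a_\nu$ are bounded. By (2.3) and Montel's Theorem, a subsequence converges locally uniformly to some $f\in\mathfrak B_k(Z_s,|z|^2)$ of norm at most $1$. The extension of $f$ is then an admissible approximation of $f_\nu$ for large $\nu$, a contradiction. ∎
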